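\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}

\title{On the Third Betti Number of Isolated Determinantal
       Threefold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

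\begin{abstract}
Fr\"uhbis-Kr\"uger and Zach computed the third Betti number of the Milnor fiber
for Cohen-Macaulay codimension 2 threefolds of type 2 whose Tjurina transform
has isolated singularities. We give a formula for this number for isolated
determinantal threefold singularities of every matrix size, every rank and
every codimension $\geq 2$, with no condition on the Tjurina transform. It
implies $b_3\geq\dim\Ext^1(\Omega^1,\omega)-2\nu+1$, where $\nu$ is the colength
of the ideal of the next smaller minors, with equality for weighted homogeneous
singularities. For weighted homogeneous threefolds in $\CC^5$ we deduce a formula
for $b_3$ in terms of the weights, and the exact relation between $b_3$ and the
Tjurina number.
\end{abstract}

\section{Introduction}

The Milnor fiber of an isolated complete intersection singularity (ICIS) of
positive dimension has one interesting Betti number, the Milnor number $\mu$.
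Three classical results tie it to the algebra of the singularity. It is at least
the Tjurina number $\tau$ \cite{LS}. In the weighted homogeneous case it equals
$\tau$ \cite{Gr}, and it is then given by a formula in the weights
\cite{MO,GH}. The next class to consider consists of the isolated Cohen-Macaulay
codimension 2 (ICMC2) singularities, defined by the maximal minors of a
$(t+1)\times t$ matrix. For weighted homogeneous surfaces of this kind with
$t\geq2$, Wahl proved $\tau=\mu+1$ \cite{Wa2}.\\

Threefolds behave differently. Damon and Pike \cite{DP} computed $b_3-b_2$ for
the simple ones classified in \cite{FN}, and found that the difference between
$\tau$ and this number varies from one singularity to the next.
Fr\"uhbis-Kr\"uger and Zach \cite[Theorem 4.4]{FZ} then proved the following. If
$t=2$ and the Tjurina transform $Y_0$ has only isolated singularities, then
\begin{equation}\label{eqn:FZ}
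 b_0=1,\quad b_1=0,\quad b_2=1,\quad b_3=\sum_{p}\mu(Y_0,p).
\end{equation}
Under the same hypotheses they obtained
$\tau=h^1(Y_0,T_{Y_0})+\sum_p\tau(Y_0,p)$, leaving the first summand
undetermined. Fr\"uhbis-Kr\"uger \cite{FK2} went on to interpret the
observations of \cite{DP} by a decomposition of the discriminant.

Zach extended the statement on $b_0,b_1,b_2$ to all ICMC2 threefolds of type 2
\cite{Z1}, and later determined the Betti numbers below the middle degree for
all determinantal smoothings \cite{Z2,Z3}. Thus $b_3$ can be recovered from the
Euler characteristic, which is an alternating sum of polar multiplicities
\cite{PR,NOT}. As far as we know, however, none of the three classical results
has had a counterpart for these threefolds.\\

In this article we supply such counterparts. Let $(X_0,0)$ be an isolated
determinantal threefold singularity of codimension at least 2, defined by the
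$(r+1)$-minors of a matrix of any size. Let $\nu$ be the colength of the ideal
of $r$-minors, and put $\tau_\omega=\dim\Ext^1(\Omega^1,\omega)$. For a
Gorenstein singularity $\tau_\omega$ is the Tjurina number. Our main result,
Theorem \ref{thm:main}, is
\[
 b_3=\tau_\omega-2\nu+1+\delta,\qquad \delta\geq0 .
\]
Here $1-\delta$ is the Euler characteristic of the complex of reflexive
differential forms on $(X_0,0)$, and $\delta$ vanishes for weighted homogeneous
singularities. No term on the right refers to a smoothing or to generic
hyperplane sections.

For weighted homogeneous ICMC2 threefolds of any type we then express $b_3$ by
the weights (Theorem \ref{thm:weights}) and determine $\tau-b_3$ (Theorem
\ref{thm:tau}). For $t=2$ the answer is
\[
 \tau=b_3+2\nu+1-\ell ,
\]
where $\ell\in\{0,1,2\}$ is the rank of a constant $3\times2$ matrix read off
from the entries. Two limitations should be stated. The vanishing of $\delta$
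does not imply weighted homogeneity, as we show by an example. And without
homogeneity our inequality concerns $\tau_\omega$; we do not know whether its
analogue for $\tau$ holds.

The comparison of relative forms on a smoothing with forms on the special fiber
goes back to \cite{Gr,BG,Wa1,LS}. The new step is the computation of the defect
of this comparison for determinantal singularities. As in \cite{FZ} it uses the
Tjurina modification, but only that of the generic matrix, which is always
smooth.\\

Section 2 fixes the notation and states the known results we need. In Section 3
we study 1-forms by means of the Tjurina modification. The main theorem is
proved in Section 4 and applied to weighted homogeneous ICMC2 singularities in
Section 5. The last section contains examples.

\section{Basic facts on isolated determinantal threefolds}

Fix integers $m\geq n>r\geq1$ with $c=(m-r)(n-r)\geq2$. Let
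$\OO=\CC\{x_1,\dots,x_{c+3}\}$, and let $M$ be an $m\times n$ matrix with entries
in the maximal ideal $\mm$. Write $I_k(M)$ for the ideal of $k$-minors and put
\[
 I=I_{r+1}(M),\qquad J=I_r(M),\qquad R=\OO/I .
\]
The germ $(X_0,0)$ with local ring $R$ is an \emph{isolated determinantal
threefold singularity} if $\dim R=3$ and the punctured spectrum $U_0$ of $R$ is
regular. We assume this throughout. Then $R$ is Cohen-Macaulay \cite{BV}, hence
normal. We denote its canonical module by $\omega$ and its module of
differentials by $\Omega^1$. The reflexive forms are
$\Omega^{[p]}=H^0(U_0,\Omega^p)$, so that $\Omega^{[0]}=R$ and
$\Omega^{[3]}=\omega$.

All $(r+1)$-minors vanish to second order at a matrix of rank less than $r$.
Hence $M$ has rank exactly $r$ on $U_0$, and the numbers
\[
 \nu=\dim\OO/J,\qquad \tau=\dim\Ext^1_R(\Omega^1,R),\qquad
 \tau_\omega=\dim\Ext^1_R(\Omega^1,\omega)
\]
are finite. By the Hilbert-Burch theorem, the ICMC2 threefolds of type $t\geq2$
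are the case $(m,n,r)=(t+1,t,t-1)$. \emph{Weighted homogeneous} always refers to
positive weights, in suitable coordinates.

For a general constant matrix $M'$, the $(r+1)$-minors of
$\widetilde M=M+\varepsilon M'$ define a smoothing $\varepsilon:X\to D$ of $X_0$
over a disc. Its Milnor fiber is the \emph{determinantal Milnor fiber}, and
$b_i$ denotes its Betti numbers. In codimension 2 it is the only Milnor fiber.
We write $\widetilde\OO=\OO\{\varepsilon\}$ and $\widetilde J=I_r(\widetilde M)$.
The germ $(X,0)$ is Cohen-Macaulay of dimension 4. Its punctured spectrum $U$ is
smooth over $D$, and $\widetilde M$ has rank $r$ on $U$.

\begin{theorem}[Zach \cite{Z2}, {\cite[Theorem 1.1]{Z3}}]\label{thm:Zach}
We have $b_0=1$, $b_1=0$ and $b_2=1$. Up to homotopy, the determinantal Milnor
fiber is the wedge of a number of 3-spheres with the determinantal Milnor fiber
of a general linear matrix of the same format.
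\end{theorem}

Cohomology on punctured spectra is governed by local duality, see
\cite[Chapter 3]{BH}. We use it in the following form.

\begin{lemma}\label{lem:duality}
Let $\mathcal E$ be a vector bundle on the punctured spectrum of an isolated
Cohen-Macaulay singularity of dimension $d$. For $1\leq q\leq d-2$, the module
$H^q(\mathcal E)$ has finite length and is Matlis dual to
$H^{d-1-q}(\mathcal E^*\otimes\omega)$. It vanishes if $\mathcal E$ comes from a
maximal Cohen-Macaulay module. In the graded case $H^{d-1}(\mathcal E)$ is the
graded dual of $H^0(\mathcal E^*\otimes\omega)$.
\end{lemma}

Local duality also gives
\begin{equation}\label{eqn:tauomega}
 \tau_\omega=\dim H^2_\mm(\Omega^1)=h^1(U_0,\Omega^1).
\end{equation}
Finally we need two results on differential forms.

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.4]{SS}}]\label{thm:extension}
On a normal isolated singularity of dimension $d$, every reflexive $p$-form with
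$p\leq d-2$, and every closed reflexive $(d-1)$-form, extends holomorphically to
a resolution.
\end{theorem}

\begin{theorem}[\cite{BG,vS}]\label{thm:coherence}
Let $\varepsilon:X\to D$ be a Milnor representative of a smoothing of an isolated
singularity. Let $\mathcal A^\bullet$ be a finite complex of coherent sheaves on
$X$ whose differentials are $\OO_D$-linear differential operators, and which
agrees with $\Omega^\bullet_{X/D}$ outside the origin. Then
$H^p(\mathcal A^\bullet_0)$ is a finite $\CC\{\varepsilon\}$-module of rank $b_p$.
\end{theorem}

\section{Tjurina modifications and differential forms}

The aim of this section is to compute $H^1(U,\Omega^1_{U/D})$. We first treat the
generic matrix, using the geometric technique of Kempf, Lascoux and Weyman
\cite{We}. (The depth of the module of differentials of a generic determinantal
ring is determined in \cite[Chapter 14]{BV}.) The answer takes the form of a
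complex, which can be pulled back along $\widetilde M$.

\begin{construction}
Put $E=\CC^n$ and $E'=(\CC^m)^*$. The space $\mathbb A$ of $m\times n$ matrices
has coordinate ring $S=\Sym(E\otimes E')$. Let $W\subset V\subset\mathbb A$ be
the varieties of matrices of rank at most $r-1$ and at most $r$. Let $G$ be the
Grassmannian with tautological sequence
\[
 0\to K\to E\otimes\OO_G\to Q\to0,\qquad \operatorname{rank}Q=r .
\]
The Tjurina transform of $V$ is
\[
 Z=\{(y,K)\in\mathbb A\times G: y|_K=0\},
\]
with projections $\pi:Z\to\mathbb A$ and $p:Z\to G$. It is a vector bundle over
$G$, and by Cauchy's formula
\begin{equation}\label{eqn:Cauchy}
 p_*\OO_Z=\Sym(Q\otimes E')=\bigoplus_\lambda S_\lambda Q\otimes S_\lambda E' ,
\end{equation}
where $\lambda$ runs over the partitions with at most $r$ parts. We omit $p^*$
from the notation. Then $\omega_Z\cong(\det Q)^{m-n}$.

Consider the complex $\mathcal L=[\pi^*\Omega^1_{\mathbb A}\to\Omega^1_Z]$ in
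degrees $-1$ and $0$. Both terms surject onto $\Omega^1_{Z/G}=Q\otimes E'$.
Passing to the kernels gives a quasi-isomorphism
\begin{equation}\label{eqn:L}
 \mathcal L\simeq[K\otimes E'\to\Omega^1_G],\qquad \Omega^1_G=K\otimes Q^* .
\end{equation}
Over $\mathbb A\setminus W$ the map $\pi$ is a closed embedding with image
$V\setminus W$, so there $\mathcal L$ is the conormal bundle placed in degree
$-1$. We put $C=R\Gamma(Z,\mathcal L)$. We denote by $\theta$ a generator of
$H^1(G,\Omega^1_G)\cong\CC$, and also the classes induced by it.
\end{construction}

\begin{proposition}\label{prp:generic}
\begin{enumerate}[(i)]
\item $H^i(C)=0$ for $i>1$, and $H^1(C)\cong S/I(W)$ with generator $\theta$.
\item $C$ is represented by a bounded complex of finite projective $S$-modules
in degrees $\geq-c-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\alpha_1\geq\dots\geq\alpha_r$ be integers. Bott's theorem
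\cite[Section 4.1]{We}, applied to the weight $(\alpha_1,\dots,\alpha_r,1,0,\dots,0)$,
gives the following for the bundle $S_\alpha Q\otimes K$. If $\alpha_r\geq1$, it
has only $H^0$. If $\alpha_r=0$, it has no cohomology. If $\alpha_r=-1$ and the
other $\alpha_i$ are nonnegative, it has only
$H^1=S_{(\alpha_1,\dots,\alpha_{r-1})}E$.

By (\ref{eqn:Cauchy}), the bundle $K\otimes E'$ therefore has no higher
cohomology on $Z$. By Pieri's rule, $S_\lambda Q\otimes Q^*$ is the sum of the
$S_\alpha Q$ for which $\alpha$ arises from $\lambda$ by lowering one entry by
one. A summand with $\alpha_r=-1$ occurs exactly when $\lambda_r=0$. So
(\ref{eqn:L}) yields $H^i(C)=0$ for $i>1$ and
\[
 H^1(C)=H^1(Z,p^*\Omega^1_G)=\bigoplus_{\lambda_r=0}S_\lambda E\otimes S_\lambda E' .
\]
Graded by $|\lambda|$, this module has the same Hilbert function as $S/I(W)$,
see \cite[Chapter 11]{BV}. Its part of degree $0$ is spanned by $\theta$.

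For $y\in W$, the fiber $\pi^{-1}(y)$ is a Grassmannian of positive dimension
embedded in $G$. The K\"ahler class $\theta$ has nonzero image in its
$H^1(\Omega^1)$. Hence any $f\in S$ with $f\theta=0$ vanishes at $y$, and the
annihilator of $\theta$ is contained in $I(W)$. Comparing Hilbert functions, we
see that it equals $I(W)$ and that $\theta$ generates $H^1(C)$.

(ii) We have $\dim Z=\dim\mathbb A-c$. By Grothendieck duality
\[
 R\!\Hom_S(C,S)=R\Gamma\bigl(Z,\,[K^*\otimes Q\to K^*\otimes E'^*]
   \otimes(\det Q)^{m-n}\bigr)[-c],
\]
with the two-term complex in degrees $0$ and $1$. Since $m\geq n$, the direct
images on $G$ of both terms are sums of bundles $S_\alpha Q\otimes K^*$ with
$\alpha_r\geq0$. The weight $(\alpha,0,\dots,0,-1)$ is dominant, so these bundles
have no higher cohomology. Thus $R\!\Hom_S(C,S)$ has no cohomology in degrees
above $c+1$. As $S$ is regular, it is represented by a bounded complex of finite
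projective modules in degrees $\leq c+1$. Dualizing again proves the claim.
\end{proof}

We return to the smoothing of $X_0$. Let $\NN$ denote the normal bundle of $U$,
and also its restriction to $U_0$.

\begin{proposition}\label{prp:H1}
There are isomorphisms of $\widetilde\OO$-modules
\[
 H^1(U,\Omega^1_{U/D})\cong H^2(U,\NN^*)\cong\widetilde\OO/\widetilde J .
\]
The first module is generated by the pullback of $\theta$ under the map $U\to G$
given by $\ker\widetilde M$. The kernel and the cokernel of $\varepsilon$ on these
modules both have dimension $\nu$.
\end{proposition}

\begin{proof}
We have $H^1(U,\OO_U)=H^2(U,\OO_U)=0$. So the coboundary of the conormal sequence
$0\to\NN^*\to\OO_U^{c+3}\to\Omega^1_{U/D}\to0$ gives the first isomorphism.

Regard $\widetilde M$ as a homomorphism $S\to\widetilde\OO$, and let
$C'=C\otimes^L_S\widetilde\OO$. By Proposition \ref{prp:generic}(i) and right
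exactness, $H^1(C')=\widetilde\OO/\widetilde J$. By (ii), $C'$ is a complex of
free modules in degrees $\geq-c-1$ over a regular local ring of dimension $c+4$.
Hence its local cohomology at the maximal ideal vanishes in degrees less than $3$.
It follows that $H^1(C')$ equals the first hypercohomology of $C'$ on the
punctured spectrum of $\widetilde\OO$.

This punctured spectrum is mapped into $\mathbb A\setminus W$. There $V$ is
locally defined by $c$ equations, and these pull back to a regular sequence
defining $U$. So $C'$ restricts to $\NN^*[1]$, which gives the second
isomorphism.

On $V\setminus W$, the map $\Omega^1_Z\to\mathcal L$ is the connecting map of the
conormal sequence. The conormal sequence is compatible with pullback. Thus the
generator of $H^2(U,\NN^*)$ is, up to sign, the coboundary of $\theta$. Finally,
$\widetilde\OO/\widetilde J$ has finite length, and the cokernel of $\varepsilon$
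on it is $\OO/J$.
\end{proof}

\section{Vanishing cycles}

We now compare the de Rham complex of the smoothing with that of $X_0$. Put
$\mathcal A^p=H^0(U,\Omega^p_{U/D})$, the stalk of the reflexive hull of
$\Omega^p_{X/D}$. There are exact sequences
\begin{equation}\label{eqn:special}
 0\to\mathcal A^p\xrightarrow{\varepsilon}\mathcal A^p\to\Omega^{[p]}\to
 H^1(U,\Omega^p_{U/D})\xrightarrow{\varepsilon}H^1(U,\Omega^p_{U/D}).
\end{equation}
So $\mathcal A^\bullet/\varepsilon\mathcal A^\bullet$ is a subcomplex of
$\Omega^{[\bullet]}$. In degree $p$ it has the finite colength
\[
 \alpha_p=\dim\ker\bigl(\varepsilon\mid H^1(U,\Omega^p_{U/D})\bigr).
\]
By Theorem \ref{thm:coherence}, this subcomplex has finite dimensional cohomology
and the same Euler characteristic as the Milnor fiber. Therefore the numbers
$h^p=\dim H^p(\Omega^{[\bullet]},d)$ are finite, and
\begin{equation}\label{eqn:Euler}
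 \sum_{p=0}^3(-1)^pb_p=\sum_{p=0}^3(-1)^p(h^p-\alpha_p).
\end{equation}
We define
\[
 \delta=h^3-h^2=\dim\omega/d\Omega^{[2]}-\dim H^2(\Omega^{[\bullet]},d).
\]

\begin{proposition}\label{prp:delta}
We have $h^0=1$, $h^1=0$ and $\delta\geq0$. If $(X_0,0)$ is weighted homogeneous,
then $\delta=0$.
\end{proposition}

\begin{proof}
Clearly $h^0=1$. We work with arbitrarily small contractible Stein
representatives $X_0$, and put $X_0^*=X_0\setminus\{0\}$. Since $R$ has depth 3,
$H^1(X_0^*,\OO)=0$. The Hodge to de Rham spectral sequence then gives injections
\begin{equation}\label{eqn:inject}
 H^p(\Omega^{[\bullet]},d)\hookrightarrow H^p(X_0^*,\CC),\qquad p=1,2.
\end{equation}
Units on $X_0^*$ extend to $X_0$ and so have logarithms. By the exponential
sequence $H^1(X_0^*,\mathbb Z)=0$. Hence $h^1=0$.

Take a projective resolution $\widetilde X_0\to X_0$ whose exceptional set
$F=\bigcup F_i$ is a simple normal crossing divisor. Put
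$g=\sum_ih^0(F_i,\Omega^2_{F_i})$. We claim that $h^2\leq g\leq h^3$.

A closed form $\eta\in\Omega^{[2]}$ extends to $\widetilde X_0$ by Theorem
\ref{thm:extension}. Suppose that its pullback to every $F_i$ is zero. The sheaf
$\CC_F$ is resolved by the de Rham complexes of the $F_i$ and their intersections,
so the class of $\eta$ in $H^2(\widetilde X_0,\CC)=H^2(F,\CC)$ vanishes. By
(\ref{eqn:inject}), $\eta$ is exact. This proves $h^2\leq g$.

Conversely, let holomorphic 2-forms $\eta_i$ on the $F_i$ be given. By
Grauert-Riemenschneider vanishing, $\eta_i$ is the residue of a 3-form $\sigma_i$
on $\widetilde X_0$ with a simple pole along $F_i$ and no other pole. We choose
$\sigma_i$ linearly in $\eta_i$. Under
\[
 H^3(X_0^*,\CC)\to H^4_F(\widetilde X_0,\CC)\cong H^2(F,\CC)^*,
\]
the class of $\sum\sigma_i$ goes to the functional
$\beta\mapsto\pm2\pi\sqrt{-1}\sum_i\int_{F_i}\eta_i\wedge\beta$. The
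Mayer-Vietoris spectral sequence of $F$ degenerates at $E_2$ \cite{De}. So the
image of $H^2(F,\CC)$ in $\bigoplus H^2(F_i,\CC)$ consists of all tuples which
agree on the double curves. In particular there is a class $\beta$ which restricts
to $[\bar\eta_i]$ on each $F_i$. If $\sum\sigma_i$ is exact, then
$\sum\int\eta_i\wedge\bar\eta_i=0$, and all $\eta_i$ vanish. This proves
$g\leq h^3$.

Now let $X_0$ be weighted homogeneous with Euler vector field $\xi$. The modules
$\Omega^{[p]}$ have finitely many homogeneous generators. The Lie derivative
$d\iota_\xi+\iota_\xi d$ multiplies a homogeneous form by its weight. So
$\Omega^{[\bullet]}$ is quasi-isomorphic to its part $\Omega^{[\bullet]}_0$ of
weight zero, which is finite dimensional, and
$1-\delta=\sum(-1)^p\dim\Omega^{[p]}_0$. We claim that contraction with $\xi$
gives an exact sequence
\begin{equation}\label{eqn:contraction}
 0\to\omega\to\Omega^{[2]}\to\Omega^{[1]}\to R\to\CC\to0 .
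\end{equation}
The contraction complex is exact on $U_0$, and $H^1(U_0,\omega)=0$. This gives
exactness at the first three places. The image of $\Omega^{[1]}$ contains $\mm$.
On the other hand, an orbit of the $\CC^*$-action defines a curve
$(\CC,0)\to(X_0,0)$, which lifts to $\widetilde X_0$. By Theorem
\ref{thm:extension}, any $\eta\in\Omega^{[1]}$ pulls back to a holomorphic form on
$(\CC,0)$. Its contraction with the Euler field of $\CC$ vanishes at $0$, so
$\iota_\xi\eta\in\mm$. Thus (\ref{eqn:contraction}) is exact. Its part of weight
zero shows that $\delta=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(X_0,0)$ be an isolated determinantal threefold singularity of codimension
at least 2, for instance an ICMC2 threefold of any type $t\geq2$. The Betti
numbers of its determinantal Milnor fiber are
\[
 b_0=1,\quad b_1=0,\quad b_2=1,\quad b_3=\tau_\omega-2\nu+1+\delta .
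\]
In particular
\[
 b_3\geq\tau_\omega-2\nu+1,
\]
and equality holds if $(X_0,0)$ is weighted homogeneous.
\end{theorem}

\begin{proof}
The first three values are Zach's (Theorem \ref{thm:Zach}). We compute the
$\alpha_p$. Since $\OO_X$ and $\omega_X$ are Cohen-Macaulay, $\alpha_0=\alpha_3=0$.
Proposition \ref{prp:H1} gives $\alpha_1=\nu$.

On $U$ we have $\Omega^2_{U/D}\cong(\Omega^1_{U/D})^*\otimes\omega_U$. By Lemma
\ref{lem:duality}, $H^1(U,\Omega^2_{U/D})$ is therefore dual to
$H^2(U,\Omega^1_{U/D})$. These modules have finite length, so the kernel of
$\varepsilon$ on the second one also has dimension $\alpha_2$. Now consider the
exact sequence
\[
 0\to H^1(U,\Omega^1_{U/D})/\varepsilon\to H^1(U_0,\Omega^1)\to
 \ker\bigl(\varepsilon\mid H^2(U,\Omega^1_{U/D})\bigr)\to0 .
\]
By (\ref{eqn:tauomega}) and Proposition \ref{prp:H1}, it gives
$\alpha_2=\tau_\omega-\nu$. With Proposition \ref{prp:delta}, equation
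(\ref{eqn:Euler}) becomes
\[
 2-b_3=(1-\delta)+\nu-(\tau_\omega-\nu).
\]
This is the formula for $b_3$. The last assertions follow from Proposition
\ref{prp:delta}.
\end{proof}

General linear matrices show that the inequality is attained for every format
$(m,n,r)$.

\section{Weighted homogeneous ICMC2 singularities}

From now on $(X_0,0)\subset(\CC^5,0)$ is an ICMC2 threefold of type $t\geq2$. Let
\[
 \bP=[\OO^t\xrightarrow{M}\OO^{t+1}]
\]
be the Hilbert-Burch resolution of $I$. The transposed complex
$\bP'=[\OO^{t+1}\to\OO^t]$ is a presentation of $\omega$. We put
\[
 N=H^0(U_0,\NN),\qquad B=H^0(U_0,\omega^{-1}),\qquad
 A=H^0(U_0,\NN^*\otimes\omega^{-1}).
\]
Besides $\nu$, we need a second invariant which involves no derivatives of $M$,
namely the length of a Schur power of $\omega$:
\[
 \rho=\dim S_{(2,1)}\omega,\qquad
 S_{(2,1)}\omega=\coker\bigl(\Lambda^3\omega\to\omega\otimes\Lambda^2\omega\bigr).
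\]
For $t=2$ we have $\Lambda^2\omega\cong\OO/J$ and $\Lambda^3\omega=0$, so that
$\rho=2\nu$. The next lemma does not require homogeneity. Its first two parts are
standard.

\begin{lemma}\label{lem:modules}
\begin{enumerate}[(i)]
\item The Schur complexes $S^2\bP$, $\Lambda^2\bP$ and $S_{(2,1)}\bP$ resolve
$I^2$, $B\otimes\Omega^5_\OO$ and $A\otimes\Omega^5_\OO$, respectively. In
particular $I/I^2=H^0(U_0,\NN^*)$, and $B$ is maximal Cohen-Macaulay with
$\binom{t+1}2$ minimal generators.
\item The cohomology of $\Hom(\bP,\bP)$ is $\OO$ in degree $0$ and $N$ in
degree $1$.
\item $h^1(U_0,\NN^*\otimes\omega^{-1})=\rho$.
\item $\Omega^1$ is a submodule of $\Omega^{[1]}$ of colength $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Outside the origin, $\bP$ is locally homotopy equivalent to $\OO$ or to the
Koszul presentation $\OO\to\OO^2$ of a complete intersection ideal. In the second
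case the three Schur complexes are the usual resolution of $I^2$, the Koszul
complex, and two copies of the Koszul complex. They resolve $I^2$,
$\Lambda^2\NN^*$ and $\NN^*\otimes\Lambda^2\NN^*$. So the Schur complexes of $\bP$
are acyclic outside the origin. Their lengths are $2$, $2$ and $3$. By the
acyclicity lemma they resolve modules of depth at least $3$, $3$ and $2$. Such
modules are determined by their restrictions to the punctured spectrum. In the
first case the module is $S^2I$; it is torsion free and hence equals $I^2$. It
follows that $I/I^2$ has depth at least 2.

(ii) The cohomology consists of $\Hom(I,I)=\OO$ and $\Ext^1(I,I)$. We have
$\Hom(I,I)=\Hom(I,\OO)$, and the image of $\Ext^1(I,I)$ in
$\Ext^1(I,\OO)\cong\omega$ is $I\omega=0$. Hence $\Ext^1(I,I)=\Hom(I,R)=N$.

(iii) The group $H^2_\mm(A)$ in question is dual to $\Ext^3_\OO(A,\OO)$. The
partition $(2,1)$ is self-conjugate, so the dual of $S_{(2,1)}\bP$ is a shift of
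$S_{(2,1)}\bP'$. Hence $\Ext^3_\OO(A,\OO)\cong S_{(2,1)}\omega$.

(iv) The proof of (i) applies to $\widetilde M$ and shows that the conormal module
of $X$ has depth at least 3. So $H^1(U,\NN^*)=0$, and $H^1(U_0,\NN^*)$ is the
kernel of $\varepsilon$ on $H^2(U,\NN^*)$. It has dimension $\nu$ by Proposition
\ref{prp:H1}. Now use the exact sequence
\[
 0\to I/I^2\to R^5\to\Omega^{[1]}\to H^1(U_0,\NN^*)\to0 .\qedhere
\]
\end{proof}

Suppose now that $X_0$ is weighted homogeneous with weights $w_1,\dots,w_5$. We
choose $M$ homogeneous and replace all modules by their graded models over the
polynomial ring. Let $a_1,\dots,a_{t+1}$ be the degrees of the generators of $I$,
and $d_1,\dots,d_t$ the degrees of their syzygies. Let $e_k$ be the $k$-th
elementary symmetric function of the weights, and put
\[
 p_k=\sum_ia_i^k-\sum_jd_j^k .
\]

We write $[L]$ for the Hilbert series of a graded module $L$, viewed as a rational
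function of $q$. A bar denotes the substitution $q\mapsto q^{-1}$. With
$g=\sum q^{w_i}$, define
\[
 \Phi=(g-1)[R]-[I/I^2],\qquad
 \Psi=[N]-(\bar g-1)[R]+(g-1)[B]-[A].
\]
The first function will be related to $\tau_\omega$ and the second to $\tau$.

\begin{lemma}\label{lem:series}
The functions $\Phi+\bar\Phi$ and $\Psi$ are regular at $q=1$, and both take there
the value
\[
 \Delta=\frac1{e_5}\Bigl(\frac{e_3p_2}2-\frac{e_2p_3}3+\frac{e_1p_4}4-\frac{p_5}5
 +\frac{e_1p_2^2}8-\frac{p_2p_3}6\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Pi=\prod(1-q^{w_i})$, $z=\sum q^{a_i}-\sum q^{d_j}$ and $z_k=z(q^k)$. By
Lemma \ref{lem:modules},
\begin{gather*}
 \Pi[R]=1-z,\qquad \Pi[I/I^2]=z-\tfrac12(z^2+z_2),\qquad \Pi[N]=1-z\bar z,\\
 \Pi[B]=\tfrac12q^{-e_1}(z^2-z_2),\qquad \Pi[A]=\tfrac13q^{-e_1}(z^3-z_3).
\end{gather*}
Write $z=1+y$ and $z_k=1+y_k$. Since $\bar\Pi=-q^{-e_1}\Pi$, we obtain
\begin{align*}
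 \Pi(\Phi+\bar\Phi)&=\varphi-q^{e_1}\bar\varphi,\qquad\text{where }
   \varphi=\tfrac12(y^2+y_2)-(g-1)y,\\
 \Pi\Psi&=(\bar g-2)y-\bar y-y\bar y\\
 &\quad+q^{-e_1}\Bigl((g-1)\bigl(y+\tfrac12(y^2-y_2)\bigr)-y-y^2
   -\tfrac13(y^3-y_3)\Bigr).
\end{align*}
Substitute $q=\exp(h)$ and compute modulo $h^6$. As $I$ has codimension 2, we have
$y=\sum_{k\geq2}p_kh^k/k!$. In the parts linear in the $p_k$, the coefficients of
$p_kh^k/k!$ in the two expressions are
\begin{gather*}
 2^{k-1}+1-g-(-1)^kq^{e_1}(2^{k-1}+1-\bar g),\\
 \bar g-2-(-1)^k+q^{-e_1}\bigl((1-2^{k-1})(g-1)+3^{k-1}-1\bigr).
\end{gather*}
By Newton's identities, for $k=2,3,4,5$ both are congruent modulo $h^{6-k}$ to
\[
 -e_3h^3,\qquad 2e_2h^2,\qquad -6e_1h,\qquad 24,
\]
respectively. In both expressions the quadratic part is
$(p_2p_3/6-e_1p_2^2/8)h^5$, and the cubic part vanishes modulo $h^6$. Division by
$\Pi=-e_5h^5+\cdots$ finishes the proof.
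\end{proof}

\begin{theorem}\label{thm:weights}
A weighted homogeneous ICMC2 threefold of type $t\geq2$ has
\[
 b_3=2+\frac1{e_5}\Bigl(\frac{e_3p_2}2-\frac{e_2p_3}3+\frac{e_1p_4}4-\frac{p_5}5
 +\frac{e_1p_2^2}8-\frac{p_2p_3}6\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the kernel of $\iota_\xi:\Omega^1\to\OO$ on $U_0$, and let
$L=H^0(U_0,\mathcal E)$. By (\ref{eqn:contraction}) there is an exact sequence
\[
 0\to L\to\Omega^{[1]}\to R\to H^1(U_0,\mathcal E)\to H^1(U_0,\Omega^1)\to0
\]
in which $\Omega^{[1]}$ has image $\mm$. Thus $h^1(U_0,\mathcal E)=\tau_\omega+1$
and
\[
 [L]=\Phi+[\Omega^{[1]}/\Omega^1]+1 .
\]
The bundle $\mathcal E$ has rank 2, and $\iota_\xi$ identifies $\omega$ with
$\Lambda^2\mathcal E$, preserving degrees. So
$\mathcal E^*\otimes\omega\cong\mathcal E$, and $H^3_\mm(L)=H^2(U_0,\mathcal E)$
is the graded dual of $L$. The Grothendieck-Serre formula
$[L]=\sum(-1)^i[H^i_\mm(L)]$, an identity of rational functions, now reads
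\[
 [L]+\overline{[L]}=[H^1(U_0,\mathcal E)].
\]
At $q=1$ it gives $\Delta+2\nu+2=\tau_\omega+1$. By Theorem \ref{thm:main}, this
says $\Delta=b_3-2$.
\end{proof}

In \cite{Z3}, Zach tabulates the Euler characteristics of the Milnor fibers of
general linear matrices, and notes that a closed formula in $t$ is missing. We
obtain one.

\begin{corollary}
Every ICMC2 threefold of type $t\geq2$, homogeneous or not, satisfies
\[
 b_3\geq2+\frac{t(t+1)(56t^3-291t^2+501t-326)}{120},
\]
with equality for a general linear matrix. For $t=2,3,4,5$ the bound is
$0,9,103,478$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:weights} with $w_i=1$, $a_i=t$ and $d_j=t+1$, and then
Theorem \ref{thm:Zach}.
\end{proof}

We turn to the Tjurina number. Its relation to $b_3$ involves one more term, which
is bounded in terms of $t$ alone:
\[
 \kappa=\dim\coker\bigl(\iota_\xi:H^0(U_0,\Omega^1\otimes\omega^{-1})\to B\bigr).
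\]
For $t=2$ it can be read off from $M=(m_{ij})$. The ideal $J$ of the six entries
has height 5. So, up to a scalar, there is at most one nonzero constant matrix
$(c_{ij})$ with
\[
 \sum c_{ij}m_{ij}\in\mm J .
\]
Let $\ell\in\{1,2\}$ be its rank, and put $\ell=0$ if there is no such matrix. This
number does not change under row operations, column operations or coordinate
changes.

\begin{theorem}\label{thm:tau}
A weighted homogeneous ICMC2 threefold of type $t\geq2$ satisfies
\[
 \tau=b_3+\rho+\kappa-2,\qquad 0\leq\kappa\leq\binom{t+1}2 .
\]
For $t=2$ we have $\kappa=3-\ell$, and hence
\[
 \tau=b_3+2\nu+1-\ell .
\]
\end{theorem}

\begin{proof}
Let $\Theta$ be the module of derivations of $R$, and put
$\Gamma=H^0(U_0,\Omega^1\otimes\omega^{-1})$. This is the module of bivector
fields on $U_0$, and $\iota_\xi:\Gamma\to B$ is the wedge product with $\xi$.
There are exact sequences of graded modules
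\begin{gather}
 0\to R\xrightarrow{\xi}\Theta\xrightarrow{\xi\wedge}\Gamma
   \xrightarrow{\iota_\xi}B\to B/\iota_\xi\Gamma\to0,\nonumber\\
 0\to\Theta\to\textstyle\bigoplus_iR\,\partial_{x_i}\to N\to T^1_{X_0,0}\to0,
   \nonumber\\
 0\to A\to\textstyle\bigoplus_iB\,dx_i\to\Gamma\to
   H^1(U_0,\NN^*\otimes\omega^{-1})\to0.\label{eqn:Gamma}
\end{gather}
The first uses $H^1(U_0,\OO)=0$, and the third uses $H^1(U_0,\omega^{-1})=0$.
Eliminating $[\Theta]$ and $[\Gamma]$, we find
\[
 \Psi=[T^1_{X_0,0}]-[H^1(U_0,\NN^*\otimes\omega^{-1})]-[B/\iota_\xi\Gamma].
\]
By Lemma \ref{lem:modules}(iii), Lemma \ref{lem:series} and Theorem
\ref{thm:weights}, evaluation at $q=1$ gives $b_3-2=\tau-\rho-\kappa$. The bound
on $\kappa$ follows from $\iota_\xi\Gamma\supset\mm B$.

Now let $t=2$. The module $\omega$ has homogeneous generators $s_1,s_2$ with
relations $m_{i1}s_1+m_{i2}s_2=0$. The Koszul sequence
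$0\to\omega^{-1}\to\OO^2\to\omega\to0$ on $U_0$ identifies $B$ with the module of
these relations. So $B$ has minimal generators $u_1,u_2,u_3$ with
\begin{equation}\label{eqn:us}
 m_{i1}=u_is_2,\qquad m_{i2}=-u_is_1 .
\end{equation}
The same holds for $\widetilde M$ on $U$. Put $B_2=H^0(U_0,\omega^{-2})$, and let
$\sigma=s_1ds_2-s_2ds_1$, a section of $\Omega^1\otimes\omega^2$.

We first show that $\Omega^{[1]}=\Omega^1+B_2\sigma$. By (\ref{eqn:special}), the
coboundary maps $\Omega^{[1]}/\Omega^1$ onto the kernel of $\varepsilon$ on
$H^1(U,\Omega^1_{U/D})$. Both spaces have dimension $\nu$, so this map is
bijective. By Proposition \ref{prp:H1}, an element of the kernel has the form
$f\theta$ with $\varepsilon f\in\widetilde J$. Let $\eta\in H^1(U,\omega^{-2})$ be
the \v Cech class of $1/(s_1s_2)$ for the cover by the sets $\{s_j\neq0\}$. After
scaling $\theta$ we have $\theta=[d\log(s_2/s_1)]=\sigma\eta$. By (\ref{eqn:us}),
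$\widetilde J$ annihilates $\eta$. So $\varepsilon f\eta=0$, and $f\eta$ is the
coboundary of some $\gamma\in B_2$. Then $\gamma\sigma$ has coboundary $f\theta$,
as required.

For $\gamma\in B_2$ and $j=1,2$, consider the Wronskians
\[
 W_j(\gamma)=\frac{d(\gamma s_j^2)}{s_j}=s_j\,d\gamma+2\gamma\,ds_j\in\Gamma .
\]
They satisfy
\[
 s_kW_j(\gamma)=d(\gamma s_js_k)+\gamma(s_kds_j-s_jds_k).
\]
Multiplication by $(s_1,s_2)$ defines a map
\[
 \Gamma\big/\textstyle\sum_iB\,dx_i\longrightarrow(\Omega^{[1]}/\Omega^1)^2 .
\]
It sends $W_1(\gamma)$ to $(0,-\gamma\sigma)$ and $W_2(\gamma)$ to
$(\gamma\sigma,0)$. These elements span the target. Source and target both have
dimension $2\nu$, by (\ref{eqn:Gamma}) and Lemma \ref{lem:modules}. Hence the
Wronskians span the source.

For homogeneous $\gamma\neq0$ we have
$\iota_\xi W_j(\gamma)=\deg(\gamma s_j^2)\,\gamma s_j$. The degree is positive,
because $\gamma s_j^2\in B\omega\subset\mm$. Therefore
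\[
 \iota_\xi\Gamma=\mm B+B_2\,\omega .
\]
By the Koszul sequence, the pairs $(\gamma s_2,-\gamma s_1)$ are exactly the pairs
$(u,u')\in B^2$ with $us_1+u's_2=0$. Write $u=-\sum c_{i2}u_i$ and
$u'=\sum c_{i1}u_i$ with $c_{ij}\in R$. By (\ref{eqn:us}), the condition becomes
$\sum c_{ij}m_{ij}=0$ in $R$. As $I\subset\mm J$, the constant terms of these
relations are exactly the linear relations among the $m_{ij}$ in $J/\mm J$. So the
image of $B_2\,\omega$ in $B/\mm B=\CC^3$ has dimension $\ell$, and
$\kappa=3-\ell$.
\end{proof}

\section{Examples and remarks}

Table \ref{tab:examples} lists some weighted homogeneous singularities from the
tables of \cite{FZ}. The values of $b_3$ and $\tau$ are taken from there. They
agree with Theorem \ref{thm:tau}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$M^T$ & $b_3$ & $\nu$ & $\ell$ & $\tau$\\
\hline
$\begin{pmatrix}x&y&z\\ v&w&x^{k+1}+y^2\end{pmatrix}$ & $k$ & $1$ & $1$ & $k+2$\\
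$\begin{pmatrix}w&y&x\\ z&w&y+v^k\end{pmatrix}$ & $0$ & $k$ & $2$ & $2k-1$\\
$\begin{pmatrix}w&y&x\\ z&w&yv+v^k\end{pmatrix}$ & $1$ & $k$ & $2$ & $2k$\\
$\begin{pmatrix}w+v^k&y&x\\ z&w&yv\end{pmatrix}$ & $1$ & $k$ & $1$ & $2k+1$\\
$\begin{pmatrix}z&y&x\\ x&w&v^3+y^3+z^2\end{pmatrix}$ & $12$ & $3$ & $2$ & $17$\\
$\begin{pmatrix}z&y&x+v^3\\ x&w&y^2+yz+z^2\end{pmatrix}$ & $9$ & $3$ & $1$ & $15$\\
\hline
\end{tabular}
\caption{The relation $\tau=b_3+2\nu+1-\ell$}
\label{tab:examples}
\end{table}

\begin{remark}
Let $t=2$, and suppose that the Tjurina transform $Y_0$ has isolated singularities.
From examples, Fr\"uhbis-Kr\"uger and Zach expected $h^1(Y_0,T_{Y_0})$ to grow
linearly with the maximal number of $A_0^+$ points on a nearby fiber. Here $A_0^+$
is the singularity defined by any $3\times2$ matrix with general linear part
\cite{FN}.

This maximal number is $\nu$. It is at most $\nu$, since the perturbed matrix
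vanishes at each such point. Conversely, by \cite[Section 3]{FZ} we may take three
entries of $M$ to be coordinates. Then $\OO/J$ is a plane fat point, and it deforms
flatly to $\nu$ reduced points \cite{Fo}. Lift the entries of $M$ to the ideal of
this family. A further small perturbation, vanishing at the $\nu$ points, makes the
linear parts there general.

If $X_0$ and the singular points of $Y_0$ are weighted homogeneous, then
$\tau=h^1(Y_0,T_{Y_0})+b_3$ by \cite{FZ} and \cite{Gr}. So in this case Theorem
\ref{thm:tau} confirms the expectation in the form
\[
 h^1(Y_0,T_{Y_0})=2\nu+1-\ell .
\]
\end{remark}

To treat examples which are not homogeneous, we describe $\tau_\omega$ in terms of
the matrix. Let $t=2$, and put $H=M\cdot(s_1,s_2)^T$. For $k=1,2$, let $T_k$ be the
quotient of $(S^k\omega)^3$ by the $S^k\omega$-multiples of the columns of $M$ and
the $S^{k-1}\omega$-multiples of the vectors $\partial H/\partial x_i$.

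\begin{lemma}
For $t=2$ we have $\tau=\dim T_1$ and $\tau_\omega=\nu+\dim T_2$.
\end{lemma}

\begin{proof}
The first statement is the matrix description of $T^1$ in \cite{FK1}, which
identifies $N$ with $\omega\otimes I$. For the second, dualize $\Lambda^2\bP$. This
shows that $S^2\omega\cong\Hom(B,\omega)$ is maximal Cohen-Macaulay. The kernel of
$M$ on $(S^2\omega)^2$ is then reflexive and can be computed on $U_0$. We get an
exact sequence
\[
 0\to\omega\xrightarrow{(s_1,s_2)}(S^2\omega)^2\xrightarrow{M}(S^2\omega)^3
 \to S^2\omega\otimes I\to0 .
\]
Hence $S^2\omega\otimes I$ has positive depth, and its $H^1_\mm$ is dual to
$R/B\omega$. By (\ref{eqn:us}), which does not use homogeneity, $R/B\omega=\OO/J$.
So $S^2\omega\otimes I$ is a submodule of colength $\nu$ in
$H^0(U_0,\NN\otimes\omega)=\Hom(I,\omega)$. The Jacobian map
$\omega^5\to\Hom(I,\omega)$ has cokernel $\Ext^1(\Omega^1,\omega)$. It factors
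through this submodule, where its cokernel is $T_2$.
\end{proof}

\begin{example}\label{exp:family}
Let $f_1,f_2,f_3\in\CC\{v,w\}$ define reduced plane curve germs, with no branch
common to all three. For distinct constants $\lambda_i$ consider
\[
 M=\begin{pmatrix}x_1&\lambda_1x_1+f_1\\ x_2&\lambda_2x_2+f_2\\
 x_3&\lambda_3x_3+f_3\end{pmatrix}.
\]
Then $\OO/J=\CC\{v,w\}/(f_1,f_2,f_3)$. The Tjurina transform $Y_0$ is given by the
equations $H_i=(s_1+\lambda_is_2)x_i+s_2f_i=0$. Its only singularities are the
double suspensions of the singular $f_i$. So $X_0$ is an ICMC2 threefold, and
$b_3=\sum\mu(f_i)$ by (\ref{eqn:FZ}).

We compute $T_k$. Dividing by the multiples of the $\partial H/\partial x_i$ amounts
to evaluating the $i$-th component at $(s_1,s_2)=(-\lambda_i,1)$. In that component
the equations $H_j$ give $f_i=0$ and $x_j=f_j/(\lambda_i-\lambda_j)$ for $j\neq i$.
The columns of $M$ give the vectors $(\lambda_i^jx_i)_i$ for $j=0,1,2$, and hence
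$x_i=0$ in the $i$-th component. What remains is $\bigoplus_i\CC\{v,w\}/(f_i)$. On
it, $\OO$ acts through the ring of all triples which are congruent modulo
$(f_1,f_2,f_3)$.

It remains to divide by the multiples of $\partial H/\partial v$ and
$\partial H/\partial w$. Put $P=(\OO/J)\partial_v\oplus(\OO/J)\partial_w$, and let
$K_i\subset P$ be the image of the vector fields tangent to $\{f_i=0\}$. We obtain
an exact sequence
\[
 P^k\to\bigoplus_iP/K_i\to T_k\to
 \bigoplus_i\CC\{v,w\}/(f_i,\partial_vf_i,\partial_wf_i)\to0 .
\]
The first map evaluates a $P$-valued polynomial of degree less than $k$ at the
points $-\lambda_i$. Together with Theorem \ref{thm:main}, this gives
\begin{align*}
 \tau&=\sum\tau(f_i)+4\nu-\sum\dim K_i+\dim(K_1\cap K_2\cap K_3),\\
 \delta&=\sum\bigl(\mu(f_i)-\tau(f_i)\bigr)+\dim(K_1+K_2+K_3)-\nu-1 .
\end{align*}
Two choices of the curves are of interest.
\begin{enumerate}
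\item For $(f_1,f_2,f_3)=(v,w,f)$ we have $\nu=1$ and $K_1+K_2=P$. So
$\delta=\mu(f)-\tau(f)$, which can be arbitrarily large.
\item Take the three nodes $f_1=vw$, $f_2=w(v+w)$ and $f_3=v(w+v^2)$. Then $b_3=3$.
The ring $\OO/J$ has the basis $1,v,w,v^2$, so $\nu=4$. The ideal $J$ needs six
generators, so $\ell=0$. As vector spaces,
\begin{align*}
 K_1&=\langle v\partial_v,\ w\partial_w,\ v^2\partial_v\rangle,\\
 K_2&=\langle (v+w)\partial_v,\ w\partial_w-w\partial_v,\ v^2\partial_v\rangle,\\
 K_3&=\langle v\partial_v-2v^2\partial_w,\ (w+v^2)\partial_w,\ v^2\partial_v\rangle .
\end{align*}
Their sum has dimension 5 and their intersection has dimension 1. Hence $\delta=0$
and $\tau=11$. If $X_0$ were weighted homogeneous, Theorem \ref{thm:tau} would give
$\tau=12$. So equality in Theorem \ref{thm:main} does not imply weighted
homogeneity. For a related phenomenon on surfaces, see \cite{FK2}.
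\end{enumerate}
\end{example}

\begin{remark}
In the last example $\tau$ is smaller than the value predicted by Theorem
\ref{thm:tau}. One may ask whether every ICMC2 threefold satisfies
\[
 \tau\leq b_3+\rho+\binom{t+1}2-2,
\]
which for $t=2$ reads $\tau\leq b_3+2\nu+1$. We have proved this only in the
weighted homogeneous case. The proof of Proposition \ref{prp:delta} does not carry
over, since there is no exterior derivative on forms with values in $\omega^{-1}$.
\end{remark}

\end{document}
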